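\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Continuity of Jones' set function $\T$\\ on finite sets and on continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a continuum. Camargo and Uzc\'ategui proved that if Jones' set function $\T$ is continuous on $2^X$, then $\D=\{\T(\{x\}):x\in X\}$ is a continuous decomposition with locally connected quotient. We show that continuity on singletons already makes $\D$ a continuous decomposition, and that their whole theorem holds if $\T$ is continuous on the subspace of $2^X$ formed by the finite sets and the subcontinua. We also construct, in every positive dimension, an aposyndetic continuum which is not locally connected and for which $\T$ is continuous on the finite sets and on each $n$-fold hyperspace $C_n(X)$. Thus continuity on subcontinua does not imply continuity, which answers a question of D.~Bellamy.
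\end{abstract}

\section{Introduction}

For a subset $A$ of a continuum $X$, Jones' set function \cite{Jones} is given by
$$
\T(A)=\{x\in X:\text{every subcontinuum of $X$ that is a neighborhood of $x$ meets }A\}.
$$
It sends the hyperspace $2^X$ of nonempty closed sets into itself, and $\T$ is called continuous when this self-map of $2^X$ is continuous. A general reference is the book \cite{MaciasBook}; for later work on the image of $\T$ and on its fixed sets see \cite{CMU} and \cite{CM}.

The study of the continuity of $\T$ began with Bellamy \cite{Bellamy70,Bellamy83}, and it centers on the family $\D=\{\T(\{x\}):x\in X\}$. Mac\'ias \cite{Macias07} described the continua for which $\T$ is continuous under the assumption that $\D$ is a decomposition. Camargo and Uzc\'ategui \cite{CU} removed that assumption: if $\T$ is continuous, then $\D$ is a continuous decomposition, $X/\D$ is locally connected, and $\T(A)$ is the union of the members of $\D$ that meet $A$. Their key step \cite[Theorem 3.4]{CU} says that $\D$ is a decomposition when $\T$ is continuous on singletons and idempotent on closed sets.

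It is natural to ask on which closed sets continuity is really needed. We show that continuity on singletons, with no idempotence hypothesis, makes $\D$ a continuous decomposition (Theorem \ref{singletons}). We then characterize continuity on the sets with at most $n$ points (Theorem \ref{finite}), and we obtain the full conclusion of \cite{CU} from continuity on the subspace $F(X)\cup C(X)$ of finite sets and subcontinua (Theorem \ref{characterization}).

Bellamy asked whether continuity on $C(X)$ alone implies that $\T$ is continuous; see the section on $\T$ in the problem list \cite{Lewis}. We know of no earlier answer. The principal result of this paper is that the answer is negative, even if $\T$ is continuous on $F(X)$ and, for every $n$, on the space $C_n(X)$ of closed sets with at most $n$ components (Theorem \ref{example} and Corollary \ref{bellamy}). So in Theorem \ref{characterization} it is not enough to assume continuity on $F(X)$ and on $C(X)$ separately. Moreover, continuity on $\bigcup_n C_n(X)$ implies continuity, while continuity on each $C_n(X)$ does not.

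The example is an inverse limit of light extensions of a hereditarily indecomposable continuum. It borrows two known devices: the identifications inside a product with a Cantor set used by Laakso \cite{Laakso}, and an upper semicontinuous height function like that of the Lelek fan \cite{Lelek}.

\section{Preliminaries}

A \textit{continuum} is a nonempty compact connected metric space, and a \textit{map} is a continuous function. A map is \textit{monotone} if its fibers are connected and \textit{light} if they are totally disconnected. We write $A^\circ$ for the interior of $A$, $N(A,\eta)$ for its open $\eta$-neighborhood, and $H$ for the Hausdorff metric on $2^X$. A decomposition is \textit{continuous} if its quotient map is open and closed.

The subspaces of $2^X$ consisting of the sets with at most $n$ points and with at most $n$ components are denoted by $F_n(X)$ and $C_n(X)$. We put
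$$
C(X)=C_1(X),\qquad F(X)=\bigcup_{n}F_n(X),\qquad C_\infty(X)=\bigcup_n C_n(X).
$$
For $\mathcal H\subseteq 2^X$, we say that $\T$ is \textit{continuous on} $\mathcal H$ if $\T|_{\mathcal H}$ is continuous. We abbreviate $\T(\{x\})$ to $\T(x)$. The continuum $X$ is \textit{aposyndetic} if $\T(x)=\{x\}$ for every $x$.

Directly from the definition, $\T(A)$ is a closed set containing $A$, $\T(\emptyset)=\emptyset$, and $\T$ preserves inclusions. Also $\T$ is upper semicontinuous: if $A_k\to A$ in $2^X$, $x_k\in \T(A_k)$ and $x_k\to x$, then $x\in\T(A)$. The next two lemmas are known (see \cite{BD,MaciasBook}); we include short proofs.

\begin{lemma}\label{split}
If $A$ is closed and $\T(A)$ is the union of disjoint nonempty closed sets $B_1$ and $B_2$, then both of them meet $A$, and $\T(A)=\T(A\cap B_1)\cup\T(A\cap B_2)$. In particular, each $\T(x)$ is a continuum.
\end{lemma}

\begin{proof}
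It suffices to show that $B_1\subseteq\T(A\cap B_1)$. Take an open set $G\supseteq B_1$ whose closure misses $B_2$. The boundary of $G$ misses $\T(A)$, so it lies in a finite union $E$ of continua missing $A$. Suppose $x\in B_1$ has a continuum neighborhood $W$ missing $A\cap B_1$. Unless $W\subseteq\overline G$, each component of $W\cap \overline G$ meets the boundary of $G$. Hence $(W\cap\overline G)\cup E$ is a closed neighborhood of $x$ that misses $A$ and has finitely many components. The component containing $x$ shows that $x\notin\T(A)$, a contradiction.
\end{proof}

\begin{lemma}\label{lc}
If $Y$ is a continuum and $\T(L)=L$ for each $L\in C(Y)$, then $Y$ is locally connected.
\end{lemma}

\begin{proof}
Let $A$ be closed and $y\notin A$. Call two points of $Y\setminus\{y\}$ equivalent if some continuum missing $y$ contains both. Since $\T(y)=\{y\}$, the classes are open. So finitely many classes $U_1,\dots,U_k$ cover $A$, and each $A\cap U_i$ lies in a continuum $L_i\subseteq U_i$. Let $W_i$ be a continuum neighborhood of $y$ missing $L_i$. Let $U_0$ be the union of the other classes and $W_0=Y$. Each $U_i$ is clopen in $Y\setminus\{y\}$, so $\{y\}\cup(W_i\cap U_i)$ is a continuum. The union of these continua, for $0\le i\le k$, contains $\bigcap_i W_i$ and misses $A$. Thus $Y$ is connected im kleinen at every point, and so it is locally connected.
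\end{proof}

The rest of this section is needed only for the example. Fix a nondegenerate hereditarily indecomposable continuum $P$; thus any two subcontinua of $P$ that meet are nested. Such continua exist in every positive dimension, finite or infinite \cite{Bing}. Fix a Whitney map $\mu\colon C(P)\to[0,1]$ with $\mu(P)=1$; that is, $\mu$ is continuous, vanishes on singletons and is strictly increasing. Order arcs \cite{IN} show that for $p\in P$ and $t\in[0,1]$ there is a subcontinuum $A(p,t)$ containing $p$ with $\mu(A(p,t))=t$. It is unique. Hence $(p,t)\mapsto A(p,t)$ has closed graph and is continuous.

Let $J\subseteq[\frac14,\frac12]$ be a Cantor set, identified as an ordered space with $\{0,1\}^{\N}$ in the lexicographic order, where $\N=\{1,2,\dots\}$. For $c=(\omega_n)\in J$ put
$$
\ell(c)=\min\Big\{1,\max\Big\{0,\ 2-\sum_{\omega_n=0}\frac1n\Big\}\Big\}.
$$
The function $\ell$ is upper semicontinuous, and the set $J^*=\ell^{-1}(1)$ is infinite. If $\ell(c)>0$, then infinitely many $\omega_n$ equal $1$. Changing one of these to $0$, for large $n$, we see that
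\begin{equation}\label{lelek}
\text{if }\ell(c)>0,\text{ there are }c_k\in J\text{ with }c_k<c,\ c_k\to c\text{ and }\ell(c_k)\to\ell(c).
\end{equation}

Let $\Gamma$ be the group of finitely additive functions from the algebra of clopen subsets of $J$ to $\Z/2\Z$. With the topology of pointwise convergence it is a compact, metrizable, totally disconnected abelian group. The point mass $\delta_c\in\Gamma$ depends continuously on $c\in J$. For closed $E\subseteq J$, let $\Gamma(E)$ be the closed subgroup of those $z$ that vanish on every clopen set missing $E$. We will use the following facts.
\begin{enumerate}
\item[($\Gamma$1)] The finite sums of point masses $\delta_c$ with $c\in E$ are dense in $\Gamma(E)$.
\item[($\Gamma$2)] $\Gamma(E\cup E')=\Gamma(E)+\Gamma(E')$, and $\Gamma(\bigcap_i E_i)=\bigcap_i\Gamma(E_i)$ for any nonempty family of closed sets.
\item[($\Gamma$3)] If $z_k\in\Gamma(E_k)$, $z_k\to z$ and $\limsup E_k\subseteq E$, then $z\in\Gamma(E)$.
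\end{enumerate}
For ($\Gamma$1), given $z\in\Gamma(E)$ and a finite clopen partition of $J$, choose a point of $E$ in each member on which $z$ is nonzero. The first part of ($\Gamma$2) follows from ($\Gamma$1) and compactness. The second holds because a clopen set missing $\bigcap_iE_i$ splits into finitely many clopen sets, each missing some $E_i$. Finally, a clopen set missing $\limsup E_k$ misses almost all $E_k$, which gives ($\Gamma$3).

For $a\in[0,1]$ we write $\Gamma_a=\Gamma(J\cap[0,a])$. Thus $\Gamma_a=\{0\}$ if $a<\frac14$, and $\Gamma_a=\Gamma$ if $a\geq\frac12$.

\section{Main results}

We first weaken the hypotheses of the theorems of \cite{CU}, and then construct the example that limits how far this can go. The following lemma adapts Bellamy's argument \cite{Bellamy70} that continuity implies idempotence.

\begin{lemma}\label{transitive}
Suppose $\T$ is continuous on $F_n(X)$. If $A\subseteq X$, $F\in F_n(X)$ and $F\subseteq\T(A)$, then $\T(F)\subseteq\T(A)$.
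\end{lemma}

\begin{proof}
Let $z\notin\T(A)$, and let $W$ be a continuum neighborhood of $z$ missing $A$. Then $W^\circ$ misses $\T(A)$, so $F\subseteq\overline{X\setminus W}$. Hence $F$ is a limit of sets $F_k\in F_n(X)$ missing $W$. Each $\T(F_k)$ misses $W^\circ$, and therefore so does their limit $\T(F)$. Thus $z\notin\T(F)$.
\end{proof}

The next proof follows the plan of \cite[Theorem 3.4]{CU}, with Lemma \ref{transitive} in place of idempotence.

\begin{theorem}\label{singletons}
Let $X$ be a continuum. Then $\T$ is continuous on $F_1(X)$ if and only if $\D=\{\T(x):x\in X\}$ is a continuous decomposition of $X$.
\end{theorem}

\begin{proof}
A decomposition is continuous exactly when the member containing $x$ depends continuously on $x$. So we only need to show that continuity on $F_1(X)$ makes $\D$ a decomposition. By Lemma \ref{transitive}, $z\in\T(x)$ implies $\T(z)\subseteq\T(x)$. Put
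$$
M=\{x\in X:\T(z)=\T(x)\text{ for all }z\in\T(x)\}.
$$
We must prove that $M=X$. Clearly $\T(x)\subseteq M$ when $x\in M$.

Every $\T(x)$ meets $M$. Indeed, a chain in $\{\T(z):z\in\T(x)\}$ has a point $z_0$ in its intersection, and $\T(z_0)$ is a lower bound for it. So this family has a minimal member $\T(z)$, and then $z\in M$.

The set $M$ is closed. If $x_k\in M$, $x_k\to x$ and $z\in\T(x)$, choose $z_k\in\T(x_k)$ with $z_k\to z$. Then $\T(z)=\lim\T(z_k)=\lim\T(x_k)=\T(x)$.

The set $M$ is connected. Suppose it is the union of disjoint nonempty closed sets $M_1$ and $M_2$. The closed sets $R_i=\{x:\T(x)\cap M_i\neq\emptyset\}$ cover $X$. For $x\in M_i$ the continuum $\T(x)$ lies in $M_i$. So the open set $V=X\setminus R_2$ satisfies $M_1\subseteq V\subseteq R_1$. If $\T(x)$ contains a point $z\in V$, then it contains $\T(z)$, which meets $M_1$. Hence $R_1=\{x:\T(x)\cap V\neq\emptyset\}$, and this set is open by continuity. Thus $R_1$ is a clopen set that contains $M_1$ and misses $M_2$, which is impossible.

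Now suppose $y\notin M$, and take $x\in\T(y)\cap M$. Since $y\notin\T(x)$, there is a closed neighborhood $E$ of $x$ with $y\notin\T(z)$ for all $z\in E$. Then $M\cup\bigcup_{z\in E}\T(z)$ is a continuum neighborhood of $x$ missing $y$. This contradicts $x\in\T(y)$.
\end{proof}

When $\D$ is a decomposition, $q\colon X\to X/\D$ will denote the quotient map. It is monotone by Lemma \ref{split}. If $\D$ is continuous, then $A\mapsto q^{-1}(q(A))$ is continuous on $2^X$.

\begin{theorem}\label{finite}
Let $X$ be a continuum and $n\in\N$. Then $\T$ is continuous on $F_n(X)$ if and only if $\D$ is a continuous decomposition and $\T(F)=q^{-1}(q(F))$ for all $F\in F_n(X)$.
\end{theorem}

\begin{proof}
The condition is sufficient by the preceding remark. We prove necessity by induction on $n$, the case $n=1$ being Theorem \ref{singletons}. If $F\in F_n(X)$ lies in one member of $\D$, the formula holds by Lemma \ref{transitive}. So we need only consider sets that meet at least two members.

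Let $n=2$. Put $Z=\{(x,y):q(x)\neq q(y)\}$, and let $\Omega$ be the set of $(x,y)\in Z$ for which $\T(\{x,y\})$ is connected. By Lemma \ref{split}, $Z\setminus\Omega$ is the set of $(x,y)\in Z$ with $\T(\{x,y\})=\T(x)\cup\T(y)$. Both sets are closed in $Z$, so $\Omega$ is clopen in the open set $Z$. We must show that $\Omega=\emptyset$. Let $G$ be the projection of $\Omega$ to the first factor; it is open.

We assert that if $x\in G$ and $U$ is an open set containing $\T(x)$, then $U$ contains a continuum neighborhood of $x$. The nonempty set $\{y:(x,y)\in\Omega\}$ is clopen in $X\setminus\T(x)$. As $X$ is connected, this set accumulates at some $y_0\in\T(x)$, and $\T(\{x,y_0\})=\T(x)$. So there is $y$ with $(x,y)\in\Omega$ and $\T(\{x,y\})\subseteq U$. Both conditions persist when $x$ is replaced by any point $x'$ of a small closed neighborhood $E$ of $x$. Then $\bigcup_{x'\in E}\T(\{x',y\})$ is the required continuum.

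Suppose $(x,y)\in\Omega$. The connected set $\T(x)\times\{y\}$ lies in $Z$, hence in $\Omega$. So $G\setminus\T(y)$ is a neighborhood of $\T(x)$. The continuum $\T(\{x,y\})$ properly contains $\T(x)$, so it has a point $z\in G\setminus(\T(x)\cup\T(y))$. Since $\T(z)$ misses $\{x,y\}$, the assertion gives a continuum neighborhood of $z$ missing $\{x,y\}$. This is a contradiction.

Let $n\geq3$. Fix $x_1,\dots,x_{n-1}$ with $q(x_1)\neq q(x_2)$, and put $F_y=\{x_1,\dots,x_{n-1},y\}$. The set $S=\{y\in X:\T(F_y)=q^{-1}(q(F_y))\}$ is closed, and it contains $x_1$ by the inductive hypothesis. If $y\in S$, then $\T(F_y)$ is disconnected, and so is $\T(F_{y'})$ for all $y'$ near $y$. By Lemma \ref{split}, $\T(F_{y'})=\T(F')\cup\T(F'')$ for a partition of $F_{y'}$ into sets $F',F''\in F_{n-1}(X)$. Hence $y'\in S$. Thus $S$ is open, and $S=X$.
\end{proof}

\begin{theorem}\label{characterization}
For a continuum $X$ the following are equivalent:
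\begin{enumerate}
\item[(1)] $\T$ is continuous;
\item[(2)] $\T$ is continuous on $C_\infty(X)$;
\item[(3)] $\T$ is continuous on $F(X)\cup C(X)$;
\item[(4)] $\D$ is a continuous decomposition, $X/\D$ is locally connected, and $\T(A)=q^{-1}(q(A))$ for all $A\in2^X$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(4)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$ are clear. Assume (3). By Theorem \ref{finite}, $\D$ is a continuous decomposition and the formula in (4) holds for finite sets. These are dense, so it also holds for subcontinua.

Let $L$ be a subcontinuum of $X/\D$ and let $q(x)\notin L$. Since $q^{-1}(L)$ is a continuum fixed by $\T$, some continuum neighborhood $W$ of $x$ misses it. Then $q(W)$ is a continuum neighborhood of $q(x)$ missing $L$. By Lemma \ref{lc}, $X/\D$ is locally connected.

Finally, let $A\in2^X$ and $q(x)\notin q(A)$. Some continuum neighborhood of $q(x)$ misses $q(A)$, and its preimage shows that $x\notin\T(A)$. So $\T(A)\subseteq q^{-1}(q(A))$. The reverse inclusion holds because $\T(a)\subseteq\T(A)$ for $a\in A$.
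\end{proof}

We turn to the example. It will carry a continuous family of subcontinua, called cells, and $\T(K)$ will be the smallest cell containing the continuum $K$.

\begin{definition}
Let $X$ be a continuum and $\pi\colon X\to P$ a light map. For $x\in X$ and $t\in[0,1]$, the \textit{cell} $B(x,t)$ is the component of $\pi^{-1}(A(\pi(x),t))$ that contains $x$. We call $X$ a \textit{graded continuum} if $\pi(B(x,t))=A(\pi(x),t)$ for all $x,t$, and $B\colon X\times[0,1]\to C(X)$ is continuous. The \textit{size} of $K\in C(X)$ is $\sigma(K)=\mu(\pi(K))$.
\end{definition}

For instance, $P$ is graded by the identity map. In a graded continuum, $B(x,t)$ has size $t$ and contains every continuum through $x$ of size at most $t$. Hence cells that meet are nested, and $B(y,t)=B(x,t)$ whenever $y\in B(x,t)$. Also $B(x,0)=\{x\}$ and $B(x,1)=X$. The \textit{hull} of $K\in C(X)$ is $\widehat K=B(x,\sigma(K))$, where $x$ is any point of $K$. It depends continuously on $K$. Using an order arc, we see that if $x\in K$ and $t\le\sigma(K)$, then $K$ has a subcontinuum of size $t$ through $x$.

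A map $\theta\colon X\to[0,1]$ is \textit{convex} if $\max_K\theta=\max_{\widehat K}\theta$ for every $K\in C(X)$. A map $r\colon X'\to X$ between graded continua is \textit{graded} if it commutes with the maps to $P$ and $r(B(\xi,t))=B(r(\xi),t)$ for all $\xi,t$. Such a map is onto and sends hulls onto hulls, so $\theta\circ r$ is convex whenever $\theta$ is.

\begin{lemma}\label{bump}
Let $D$ be a finite union of cells in a graded continuum $X$, and let $x\notin D$. There is a convex map $\theta$ with $\theta=0$ on $D$ and $\theta(x)=1$.
\end{lemma}

\begin{proof}
Write $D$ as a disjoint union of cells $\beta_1,\dots,\beta_k$, and choose disjoint open sets $G_i\supseteq\beta_i$ missing $x$. Put $g_i(y)=\dist(\pi(y),\pi(\beta_i))$. Then $\beta_i$ is a component of $\{g_i=0\}$. So for small $\rho>0$ the component of $\{g_i\le\rho\}$ containing $\beta_i$ lies in $G_i$, for every $i$. Hence there are relatively clopen sets $Q_i\subseteq\{g_i\le\rho\}$ with $\beta_i\subseteq Q_i\subseteq G_i$. Define $\theta=g_i/\rho$ on $Q_i$, and $\theta=1$ elsewhere. This is continuous, because $Q_i\cap\{g_i<\rho\}$ is open.

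Suppose $\theta<1$ on a continuum $K$. Then $K$ lies in some $Q_i$. Since $\pi(\widehat K)=\pi(K)$, the continuum $\widehat K$ lies in $\{g_i\le\rho\}$, hence in $Q_i$, and $\theta(\widehat K)=\theta(K)$. So $\theta$ is convex.
\end{proof}

The next notion records a continuum neighborhood that must survive to the inverse limit.

\begin{definition}
Let $X$ be graded and $W\subseteq X$ closed. For $y\in W$, let $W(y,t)$ be the component of $W\cap B(y,t)$ containing $y$. Let $\theta$ be convex and $0<a<1$. The pair $(\theta,W)$ is an \textit{$a$-connector} if $\{\theta\geq a\}\subseteq W$ and, whenever $\theta(y)\geq a$ and $t\in[0,1]$, the continuum $W(y,t)$ has size $t$ and contains $B(y,t)\cap\{\theta\geq a\}$.
\end{definition}

An $a$-connector is also an $a'$-connector for $a<a'<1$.

We now describe the basic extension. Let $X$ be a graded continuum, $\varphi\colon X\to[0,1]$ a map and $\tau\in[0,1]$. Put
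$$
m(x,t)=\max_{B(x,t)}\varphi,\qquad J_x=\{c\in J:c\le m(x,\tau\ell(c))\}.
$$
The function $m$ is continuous and nondecreasing in $t$, and $\ell$ is upper semicontinuous. So $\{(x,c):c\in J_x\}$ is closed. By ($\Gamma$3), the set
$$
\{(x,z)\in X\times\Gamma:z\in\Gamma(J_x)\}
$$
is compact. In this set, identify $(x,z)$ with $(x,z')$ whenever $z-z'\in\Gamma_{\varphi(x)}$. By ($\Gamma$3) this is a closed equivalence relation, so the quotient $X'=X[\varphi,\tau]$ is compact and metrizable. We denote its points by $[x,z]$, and we define $r\colon X'\to X$ by $r[x,z]=x$.

We have $J\cap[0,\varphi(x)]\subseteq J_x$, and the fiber $r^{-1}(x)$ is the group $\Gamma(J_x)/\Gamma_{\varphi(x)}$. A quotient of a compact totally disconnected group by a closed subgroup is totally disconnected, so $r$ is light. No identifications are made over the open set $\{\varphi<\frac14\}$. Therefore
\begin{equation}\label{label}
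z\text{ is constant on each continuum of points }[x,z]\text{ with }\varphi(x)<\tfrac14 .
\end{equation}
If $L\subseteq X$ is a continuum and $z\in\Gamma(J_y)$ for all $y\in L$, then $[L,z]=\{[y,z]:y\in L\}$ is a copy of $L$. In particular, $x\mapsto[x,0]$ is a section of $r$, which we call the \textit{zero section}.

Fix a cell $\beta$ of size $t$, and put
$$
b=\max_\beta\varphi,\qquad J_\beta=\bigcap_{y\in\beta}J_y,\qquad u(c)=\min\{t,\tau\ell(c)\}.
$$
If $y\in\beta$, $c\in J_y$ and $c>b$, then $\tau\ell(c)>t$. In that case $B(y,\tau\ell(c))$ is the same for all $y\in\beta$, and so $c\in J_\beta$. Thus $J_y\subseteq J_\beta\cup[0,b]$, and $\Gamma(J_y)\subseteq\Gamma(J_\beta)+\Gamma_b$ by ($\Gamma$2). It follows that the nonempty fibers of the map $r^{-1}(\beta)\to\Gamma/\Gamma_b$, $[y,w]\mapsto w+\Gamma_b$, are the sets
$$
\beta_z=\{[y,w]\in X':y\in\beta,\ w-z\in\Gamma_b\},\qquad z\in\Gamma(J_\beta).
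$$
Call $c\in J$ \textit{admissible at} $y\in\beta$ if $c\le m(y,u(c))$, or equivalently, if $c\in J_y\cap[0,b]$. By ($\Gamma$1) and ($\Gamma$2), the points
\begin{equation}\label{dense}
[y,\ z+\delta_{c_1}+\dots+\delta_{c_k}],\qquad k\geq0,\quad c_1,\dots,c_k\text{ admissible at }y,
\end{equation}
form a dense subset of $\beta_z\cap r^{-1}(y)$.

\begin{lemma}\label{connect}
Let $W\subseteq X$ be closed and $y\in W\cap\beta$. Suppose that
\begin{equation}\label{reach}
\max_{W(y,u)}\varphi=m(y,u)\quad\text{for all }u\in[0,\tau].
\end{equation}
Then, for each $z\in\Gamma(J_\beta)$, the set $\beta_z\cap r^{-1}(y)$ lies in one component of $\beta_z\cap r^{-1}(W)$.
\end{lemma}

\begin{proof}
Components are closed, so it is enough to join each point \eqref{dense} to $[y,z]$. We use induction on $k$. Let $k\geq 1$, order the terms so that $u(c_1)\geq\dots\geq u(c_k)$, and put $L=W(y,u(c_k))$ and $w=z+\delta_{c_1}+\dots+\delta_{c_{k-1}}$. For $y'\in L$ we have $B(y',u(c_i))=B(y,u(c_i))$, so every $c_i$ is admissible at $y'$. Hence $[L,w]$ and $[L,w+\delta_{c_k}]$ are continua in $\beta_z\cap r^{-1}(W)$. By \eqref{reach}, $L$ has a point where $\varphi\geq c_k$, and over this point the two continua meet. So $[y,w+\delta_{c_k}]$ is joined to $[y,w]$.
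\end{proof}

\begin{lemma}\label{graded}
With the map $\pi\circ r$, the space $X'=X[\varphi,\tau]$ is a graded continuum. Its cells are the sets $\beta_z$, and $r$ is a graded map.
\end{lemma}

\begin{proof}
Each $\beta_z$ contains the continuum $[\beta,z]$, so it is connected by Lemma \ref{connect} with $W=X$. As $\Gamma/\Gamma_b$ is totally disconnected, the sets $\beta_z$ are the components of $r^{-1}(\beta)$. For $\beta=X$ we have $J_y\subseteq[0,b]$ for all $y$, so there is only one component, and $X'$ is a continuum. The map $\pi\circ r$ is light. The cell $B(\xi,t)$ is the component of $r^{-1}(B(r(\xi),t))$ containing $\xi$, so it is some $\beta_z$, and $r(\beta_z)=\beta$. It remains to prove that cells vary continuously. This is where \eqref{lelek} is used.

\begin{claim}\label{strict}
Let $c_1,\dots,c_k$ be admissible at $y\in\beta$, with $u(c_1)\geq\dots\geq u(c_k)>v\geq0$, and let $\epsilon>0$. There are $y'\in\beta$ and $c_1',\dots,c_k'\in J$ such that $d(y,y')<\epsilon$ and, for each $i$,
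$$
|c_i-c_i'|<\epsilon,\qquad u(c_i')>v,\qquad c_i'<m(y',u(c_i')).
$$
\end{claim}

For $k=0$ take $y'=y$. Let $k\geq1$ and put $s=u(c_k)$. By uniform continuity there is $v_1\in(v,s)$ such that $H(B(p,v_1),B(p,s))<\epsilon/2$ for all $p\in X$. By \eqref{lelek} there is $c_k'\in J\cap(c_k-\epsilon,c_k)$ with $u(c_k')>v_1$. Since $m(y,s)>c_k'$, there are $v_2\in(v_1,s)$ and $\epsilon_1\in(0,\epsilon/2)$ such that $m(p,v_2)>c_k'$ whenever $d(p,y)<\epsilon_1$.

Apply the inductive hypothesis to $c_1,\dots,c_{k-1}$, with $v_2$ and $\epsilon_1$ in place of $v$ and $\epsilon$. It yields a point $p\in\beta$ and numbers $c_1',\dots,c_{k-1}'$. Take $p^*\in B(p,v_2)$ with $\varphi(p^*)>c_k'$. As $p\in B(p^*,s)$, there is $y'\in B(p^*,v_1)$ with $d(p,y')<\epsilon/2$. Then $m(y',u(c_k'))\geq m(y',v_1)\geq\varphi(p^*)>c_k'$. Also $y'\in B(p,v_2)\subseteq\beta$. For $i<k$ we have $u(c_i')>v_2$, and so $m(y',u(c_i'))=m(p,u(c_i'))>c_i'$. This proves Claim \ref{strict}.

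\medskip

Now let $\xi_j\to\xi$ in $X'$ and $t_j\to t$, and suppose $B(\xi_j,t_j)\to\Lambda$. By compactness of $C(X')$, it suffices to show that $\Lambda=B(\xi,t)$. Since $\Lambda$ is a continuum of size $t$ through $\xi$, we have $\Lambda\subseteq B(\xi,t)$.

Put $\beta^j=B(r(\xi_j),t_j)$ and $\beta=B(r(\xi),t)$, so that $\beta^j\to\beta$. Write $B(\xi_j,t_j)=(\beta^j)_{z_j}$ with $z_j\in\Gamma(J_{\beta^j})$. Passing to a subsequence, we may assume $z_j\to z$. Every $y\in\beta$ is a limit of points $y_j\in\beta^j$, and therefore $z\in\Gamma(J_y)$ and $[y,z]\in\Lambda$. Hence $z\in\Gamma(J_\beta)$ and $B(\xi,t)=\beta_z$.

We have to show that each point \eqref{dense} is in $\Lambda$. A term with $u(c_i)=0$ has $c_i\le\varphi(y)$ and can be omitted without changing the point. Since $\Lambda$ is closed, Claim \ref{strict} then allows us to assume that $c_i<m(y,u(c_i))$ for all $i$. Choose $y_j\in\beta^j$ with $y_j\to y$. For large $j$ we have $c_i<m(y_j,\min\{t_j,\tau\ell(c_i)\})$ for all $i$, so
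$$
[y_j,\ z_j+\delta_{c_1}+\dots+\delta_{c_k}]\in B(\xi_j,t_j).
$$
These points converge to the given one.
\end{proof}

We say that $(\varphi,\tau)$ \textit{respects} the $a$-connector $(\theta,W)$ if \eqref{reach} holds at every $y$ with $\theta(y)\geq a$. The pair $(\theta\circ r,r^{-1}(W))$ is called the \textit{lift} of $(\theta,W)$.

\begin{lemma}\label{lift}
If $(\varphi,\tau)$ respects the $a$-connector $(\theta,W)$, then its lift is an $a$-connector of $X[\varphi,\tau]$.
\end{lemma}

\begin{proof}
Let $y=r(\xi)$ satisfy $\theta(y)\geq a$, and write $B(\xi,t)=\beta_z$ with $\beta=B(y,t)$. The continuum $[W(y,t),z]$ has size $t$ and lies in $\beta_z\cap r^{-1}(W)$. It contains $[y',z]$ for every $y'\in\beta$ with $\theta(y')\geq a$. By Lemma \ref{connect}, the component of $\beta_z\cap r^{-1}(W)$ containing this continuum contains all points of $\beta_z$ over such $y'$, including $\xi$.
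\end{proof}

We use two kinds of extension. The first creates continuum neighborhoods that avoid given cells.

\begin{lemma}\label{first}
Let $\varphi$ be convex with $\max\varphi\geq\frac12$. Then $(\varphi,1)$ respects every connector of $X$. For each $c\in J^*$, the set $\Sigma_c=[X,\delta_c]$ is defined, and $(\varphi\circ r,\Sigma_c)$ is a $\frac12$-connector of $X[\varphi,1]$.
\end{lemma}

\begin{proof}
If $(\theta,W)$ is an $a$-connector and $\theta(y)\geq a$, then the hull of $W(y,u)$ is $B(y,u)$. So \eqref{reach} follows from the convexity of $\varphi$.

If $c\in J^*$, then $c\le\frac12\le m(x,1)$, so $c\in J_x$ for all $x$. Over $\{\varphi\geq\frac12\}$ the fibers of $r$ are single points, and they belong to $\Sigma_c$. If a cell $\beta$ meets $\{\varphi\geq\frac12\}$, then $\Gamma_b=\Gamma$, so $r^{-1}(\beta)$ is a single cell. Its intersection with $\Sigma_c$ is $[\beta,\delta_c]$, a continuum of the same size.
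\end{proof}

The second kind will destroy the continuum neighborhoods that would keep a point of $\widehat K$ out of $\T(K)$.

\begin{lemma}\label{second}
Let $L$ be a subcontinuum of a graded continuum $X$, let $U\supseteq L$ be open, and put $\tau=\sigma(L)$. Let finitely many $a$-connectors be given, and let $a<a'<1$. There is a map $\varphi\colon X\to[0,1]$, equal to $1$ on $L$ and to $0$ outside $U$, such that $(\varphi,\tau)$ respects each of them, regarded as an $a'$-connector.
\end{lemma}

\begin{proof}
Put $\gamma=(a'-a)/3$. Choose $\epsilon>0$ so that $N(L,\epsilon)\subseteq U$ and, for each given connector $(\theta,W)$, we have $|\theta(p)-\theta(p')|<\gamma$ whenever $d(p,p')\le\epsilon$. Choose $k$ so that $H(B(x,u),B(x,u'))<\epsilon$ for all $x$ whenever $|u-u'|\le 1/k$, and put $t_j=j\tau/k$ for $0\le j\le k$. Let $\eta_0=\epsilon$, and successively choose $0<\eta_j\le\eta_{j-1}/2$ so that
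$$
d(p,p')\le\eta_j\quad\Longrightarrow\quad H(B(p,t),B(p',t))<\eta_{j-1}/2\ \text{ for all }t.
$$
Let $\psi_j\colon[0,\infty)\to[0,1]$ be a map equal to $1$ on $[0,\eta_j/2]$ and to $0$ on $[\eta_j,\infty)$. Define
$$
\varphi_j(x)=\psi_j\big(\dist(B(x,t_j),L)\big),\qquad\varphi=\min_{0\le j\le k}\varphi_j,
$$
where $\dist$ is the least distance between points of the two sets. Then $\varphi=1$ on $L$. Since $B(x,t_0)=\{x\}$, we have $\varphi=0$ outside $U$.

Let $(\theta,W)$ be one of the connectors, $\theta(y)\geq a'$ and $u\le\tau$. Let $x$ be a point where $\varphi$ attains its maximum on $B(y,u)$. It suffices to find $x'\in B(y,u)$ with $\theta(x')\geq a$ and $\varphi(x')\geq\varphi(x)$, because such a point lies in $W(y,u)$. If $\varphi(x)=0$, take $x'=y$. Suppose $\varphi(x)>0$, and let $j$ be the largest index with $t_j\le u$. As $y\in B(x,u)$, the maximum of $\theta$ on $B(x,t_j)$ exceeds $a'-\gamma$. If $j=0$, take $x'=x$.

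Let $j>0$. Since $\varphi_j(x)>0$, some $l\in L$ is within $\eta_j$ of a point of $B(x,t_j)$. Hence
$$
H(B(l,t_j),B(x,t_j))<\eta_{j-1}/2,
$$
and the maximum of $\theta$ on $B(l,t_j)$ exceeds $a'-2\gamma$. Now $B(l,t_j)$ is the hull of a subcontinuum of $L$, because $t_j\le\sigma(L)$. By convexity there is $p\in L\cap B(l,t_j)$ with $\theta(p)>a'-2\gamma$. Choose $x'\in B(x,t_j)\subseteq B(y,u)$ with $d(p,x')<\eta_{j-1}/2$. Then $\theta(x')>a$. For $i<j$ we have $\dist(x',L)<\eta_i/2$, so $\varphi_i(x')=1$. For $i\geq j$ we have $B(x',t_i)=B(x,t_i)$, so $\varphi_i(x')=\varphi_i(x)$. Thus $\varphi(x')\geq\varphi(x)$.
\end{proof}

\begin{theorem}\label{example}
For every nondegenerate hereditarily indecomposable continuum $P$ there is a graded continuum $X$, containing a copy of $P$, such that
$$
\T(K_1\cup\dots\cup K_k)=\widehat{K_1}\cup\dots\cup\widehat{K_k}
$$
for all $k\in\N$ and all $K_1,\dots,K_k\in C(X)$.
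\end{theorem}

\begin{proof}
Fix numbers $\frac12=a_0<a_1<\dots<\frac34$. We construct graded continua $X_n$, with graded maps $r^j_n\colon X_j\to X_n$ for $j\geq n$, and finite families $\mathcal W_n$ of $a_n$-connectors of $X_n$. Start with $X_0=P$ and $\mathcal W_0=\emptyset$.

Once $X_n$ is defined, choose a countable set $\Theta_n$ that is dense, in the supremum norm, among the convex maps on $X_n$ with maximum greater than $\frac34$. Choose also a countable dense set $\mathcal L_n\subseteq C(X_n)$. The \textit{tasks} of $X_n$ are the pairs $(\theta,k)\in\Theta_n\times\N$ and the pairs $(L,\eta)$ with $L\in\mathcal L_n$ and $\eta>0$ rational. At stage $j$ we treat one task of some $X_n$ with $n\le j$. By a diagonal enumeration we arrange that every task is eventually treated. Stage $j$ is as follows.
\begin{enumerate}
\item[(I)] For a task $(\theta,k)$, put $\varphi=\theta\circ r^j_n$ and $X_{j+1}=X_j[\varphi,1]$. Let $\mathcal W_{j+1}$ consist of the lifts of the members of $\mathcal W_j$ and the connectors $(\varphi\circ r^{j+1}_j,\Sigma_c)$ for $k+1$ different values $c\in J^*$.
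\item[(II)] For a task $(L,\eta)$, let $L_j\subseteq X_j$ be the image of $L$ under the successive zero sections. Apply Lemma \ref{second} to $L_j$, the open set $(r^j_n)^{-1}(N(L,\eta))$, the family $\mathcal W_j$ and the numbers $a_j<a_{j+1}$. With the resulting $\varphi$, put $X_{j+1}=X_j[\varphi,\sigma(L)]$. Let $\mathcal W_{j+1}$ consist of the lifts of the members of $\mathcal W_j$.
\end{enumerate}
By Lemmas \ref{graded}, \ref{lift}, \ref{first} and \ref{second}, in both cases $X_{j+1}$ is graded and $\mathcal W_{j+1}$ consists of $a_{j+1}$-connectors.

Let $X$ be the inverse limit, with projections $p_n\colon X\to X_n$, and put $\pi=p_0$. The zero sections embed $P$ in $X$. The map $\pi$ is light, since each $r^n_0$ is light. The inverse limit of the cells $B(p_n(x),t)$ is a continuum of size $t$ through $x$, and it contains every continuum through $x$ of size at most $t$. So it is $B(x,t)$. The bonding maps send cells onto cells, and hence $p_n(B(x,t))=B(p_n(x),t)$. This depends continuously on $(x,t)$ for each $n$. Therefore $X$ is a graded continuum and each $p_n$ is graded.

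\begin{claim}\label{upper}
If $D\subseteq X$ is a union of $k$ cells, then $\T(D)=D$.
\end{claim}

Let $x\notin D$, and choose $n$ with $p_n(x)\notin p_n(D)$. By Lemma \ref{bump} there is $\theta\in\Theta_n$ with $\theta<\frac14$ on $p_n(D)$ and $\theta(p_n(x))>\frac34$. Let $j$ be a stage at which $(\theta,k)$ is treated. The set $p_{j+1}(D)$ is a union of $k$ continua lying over $\{\varphi<\frac14\}$. By \eqref{label}, each of them meets at most one $\Sigma_c$. So $p_{j+1}(D)$ misses one of the $k+1$ sets $\Sigma_c$ used at that stage.

For $i>j$, let $W_i$ be the preimage of this $\Sigma_c$ in $X_i$, and let $C_i$ be the component of $W_i$ containing $p_i(x)$. The pair $(\theta\circ r^i_n,W_i)$ is an $a_i$-connector, and $a_i<\frac34$. Taking $t=1$ in the definition, we see that $C_i$ contains $\{\theta\circ r^i_n>\frac34\}$. Moreover, $r^{i+1}_i(C_{i+1})\subseteq C_i$. The inverse limit of the $C_i$ is thus a subcontinuum of $X$ that misses $D$ and contains the neighborhood $\{\theta\circ p_n>\frac34\}$ of $x$. This proves Claim \ref{upper}.

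\begin{claim}\label{lower}
If $K\in C(X)$, then $\widehat K\subseteq\T(K)$.
\end{claim}

Suppose that $x\in\widehat K$ has a continuum neighborhood $W$ missing $K$. For large $n$, the sets $p_n(W)$ and $p_n(K)$ are disjoint, and there is an open set $G\subseteq X_n$ with $x\in p_n^{-1}(G)\subseteq W$. Fix such an $n$. The hull of $p_n(K)$ contains $p_n(x)$, and hulls vary continuously. So there is a task $(L,\eta)$ of $X_n$ such that $\widehat L$ meets $G$ and $N(L,\eta)$ misses $p_n(W)$. Let $j$ be a stage at which it is treated, and let $\varphi$ and $\tau=\sigma(L)$ be the data of that stage.

Since $r^j_n(\widehat{L_j})=\widehat L$, there is $y\in\widehat{L_j}$ with $r^j_n(y)\in G$. Then $B(y,\tau)\supseteq L_j$, so $m(y,\tau)=1$ and $J^*\subseteq J_y$. Fix $c\in J^*$. The points $[y,0]$ and $[y,\delta_c]$ of $X_{j+1}$ both lie over $G$. As $p_{j+1}$ is onto, both belong to the continuum $p_{j+1}(W)$. But $\varphi$ vanishes on $p_j(W)$, and this contradicts \eqref{label}. This proves Claim \ref{lower}.

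\medskip

For $K_1,\dots,K_k\in C(X)$, the two claims give
$$
\bigcup_i\widehat{K_i}\subseteq\T\Big(\bigcup_iK_i\Big)\subseteq\T\Big(\bigcup_i\widehat{K_i}\Big)=\bigcup_i\widehat{K_i},
$$
which completes the proof.
\end{proof}

We can now answer Bellamy's question.

\begin{corollary}\label{bellamy}
For each $e\in\N\cup\{\infty\}$ there is an $e$-dimensional aposyndetic continuum $X$ such that $\T$ is continuous on $F(X)$ and on $C_n(X)$ for every $n$, but $X/\D$ is not locally connected and $\T$ is not continuous.
\end{corollary}

\begin{proof}
Apply Theorem \ref{example} with $\dim P=e$. A light map between compact metric spaces does not lower dimension \cite[Theorem VI 7]{HW}, and $X$ contains a copy of $P$. So $\dim X=e$. The hull of a point is that point. Hence $\T$ is the identity on $F(X)$, the continuum $X$ is aposyndetic, and $X/\D=X$.

Let $A_j\to A$ in $C_n(X)$. Write $A_j=K^j_1\cup\dots\cup K^j_n$ with $K^j_i\in C(X)$, allowing repetitions. Every subsequence has a further subsequence along which each $K^j_i$ converges to a continuum $K_i$. Then $A=\bigcup_iK_i$, and along this subsequence
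$$
\T(A_j)=\bigcup_i\widehat{K^j_i}\longrightarrow\bigcup_i\widehat{K_i}=\T(A).
$$
So $\T$ is continuous on $C_n(X)$.

Finally, $X$ maps onto the nondegenerate indecomposable continuum $P$, so it is not locally connected. By Theorem \ref{characterization}, $\T$ is not continuous.
\end{proof}

Our examples contain indecomposable continua, and they leave the following case undecided.

\begin{question}
If $X$ is hereditarily decomposable and $\T$ is continuous on $C(X)$, must $\T$ be continuous?
\end{question}

\end{document}
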